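\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\A}{{\cal A}}
\newcommand{\Y}{{\cal Y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\large CONJUGATES OF UNDISTORTED SUBGROUPS\\ IN ACYLINDRICALLY HYPERBOLIC GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Minasyan's theorem on conjugates of quasiconvex subgroups of hyperbolic groups to undistorted subgroups of finitely generated acylindrically hyperbolic groups. Then we show that the restriction on distortion is optimal: a subgroup of infinite index whose distortion is below any prescribed superlinear function can meet every conjugacy class.
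\end{abstract}

\section{\large Introduction}

Let $G$ be a group with a finite symmetrized generating set $\A$, and let $|g|_G$ be the word length of $g\in G$. For a subgroup $H\le G$ we write $H^g=gHg^{-1}$ and $H^G=\bigcup_{g\in G}H^g$. If $H$ is finitely generated, its {\it distortion function} is
$$\Delta_H(n)=\max\{|h|_H~:~h\in H,~|h|_G\le n\}.$$
The subgroup $H$ is {\it undistorted} if $\Delta_H(n)=O(n)$. We will call it {\it weakly undistorted} if
$$\liminf_{n\to\infty}\Delta_H(n)/n<\infty .$$
An element of $G$ is {\it generalized loxodromic} if it is loxodromic for some acylindrical action of $G$ on a hyperbolic space.

Minasyan \cite[Thm. 1]{Min} proved that conditions (a) and (b) below are equivalent when $G$ is hyperbolic and the subgroups $H_j$ are quasiconvex. Our main result is the following.

\begin{thm}\label{main}
Let $H_1,\dots,H_s$ be weakly undistorted subgroups of a finitely generated group $G$. Let $K$ be any subgroup of $G$ that contains a generalized loxodromic element of $G$. Then the following are equivalent:

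(a) $|K:(K\cap H_j^g)|=\infty$ for all $j\in\{1,\dots,s\}$ and all $g\in G$;

(b) some $x\in K$ of infinite order satisfies $\langle x\rangle\cap(H_1^G\cup\dots\cup H_s^G)=\{1_G\}$;

(c) some generalized loxodromic element $x\in K$ satisfies the same equality.

Suppose, in addition, that (a) holds and $K$ is not virtually cyclic. Let $\mu$ be a probability measure with finite first moment whose support generates $K$ as a semigroup. Then the $n$-th position of the $\mu$-random walk is an element as in (c) with probability tending to $1$. The convergence is exponentially fast if the support is finite.
\end{thm}

In a hyperbolic group quasiconvex subgroups are undistorted, and every infinite subgroup contains a generalized loxodromic element. So Theorem \ref{main} contains Minasyan's theorem. The closest earlier generalization is due to Abbott and Hull \cite{AH}, who treat stable subgroups, and Morse subgroups of finite height and width. Undistorted subgroups need not have any of these properties. A more detailed comparison is given in section \ref{known}.

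It is natural to ask whether some superlinear distortion can be allowed. It cannot, even for $K=G$ and $s=1$.

\begin{thm}\label{sharp}
Let $f:\N\to\N$ satisfy $f(n)\ge n$ and $f(n)/n\to\infty$. There is a torsion-free acylindrically hyperbolic group $G=\langle x,y,u,v\rangle$ in which $H=\langle x,y\rangle$ is a free subgroup of rank two and of infinite index, $\Delta_H(n)\le f(n)$ for all $n$, and $H^G=G$.
\end{thm}

Together the two theorems determine the exact threshold.

\begin{cor}
For a function $f:\N\to\N$ with $f(n)\ge n$ the following are equivalent:

1) $\liminf_{n\to\infty} f(n)/n<\infty$;

2) in every finitely generated acylindrically hyperbolic group, every finitely generated subgroup $H$ of infinite index with $\Delta_H\le f$ misses some conjugacy class.
\end{cor}

Generalized loxodromic elements are Morse \cite{Sisto}. Our last theorem shows that the assumption on $K$ cannot be relaxed to the presence of a Morse element.

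\begin{thm}\label{morse}
There is a finitely generated acylindrically hyperbolic group $G$ with undistorted subgroups $H_1,H_2$ and a subgroup $K$ containing a Morse element of $G$, such that (a) holds but $K\subset H_1^G\cup H_2^G$.
\end{thm}

In section \ref{properties} we show that if a power of $x$ is conjugate into $H_j$ and $x$ has large translation length, then a path representing $x$ spends a definite proportion of its time near a single coset of $H_j$. In section \ref{proofmain} we check that a random path does not behave in this way, which gives Theorem \ref{main}. Theorems \ref{sharp} and \ref{morse} are proved in sections \ref{proofsharp} and \ref{proofmorse}.

\section{\large Some concepts and definitions}

The word metric of the Cayley graph $\Gamma(G,\A)$ is denoted by $d$. Paths in Cayley graphs are edge paths, and $\|p\|$ is the length of a path or a word $p$. A change of finite generating sets replaces $\Delta_H(n)$ by a function bounded by $C\Delta_H(Cn)$. Hence being weakly undistorted does not depend on these sets.

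\vspace{.15cm}
{\bf \underline{Definition.}} An isometric action of $G$ on a space $(X,\rho)$ is {\it acylindrical} if for every $\varepsilon\ge0$ there are $L_\varepsilon$ and $N_\varepsilon$ such that, whenever $\rho(p_1,p_2)\ge L_\varepsilon$, at most $N_\varepsilon$ elements of $G$ move both $p_1$ and $p_2$ by at most $\varepsilon$.

\vspace{.15cm}
The {\it translation length} of $g\in G$ is $\tau(g)=\lim_{n\to\infty}\rho(o,g^no)/n$, where $o\in X$. By subadditivity, $\rho(o,g^no)\ge n\tau(g)$ for all $n\in\N$. If $X$ is hyperbolic and $\tau(g)>0$, then $g$ is {\it loxodromic}. A group is {\it acylindrically hyperbolic} if it is not virtually cyclic and contains a generalized loxodromic element.

A path is {\it $(\lambda,c)$-quasigeodesic} if the endpoints of each of its subpaths $q$ are at distance at least $\lambda\|q\|-c$.

\vspace{.15cm}
{\bf \underline{Definition.}} An element $a\in G$ of infinite order is {\it Morse} if $\langle a\rangle$ is undistorted and, for all $\lambda>0$ and $c\ge0$, the $(\lambda,c)$-quasigeodesics in $\Gamma(G,\A)$ with endpoints in $\langle a\rangle$ lie in a common bounded neighborhood of $\langle a\rangle$.

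\vspace{.15cm}
For a probability measure $\mu$ on $G$, the {\it $\mu$-random walk} is $w_n=\xi_1\cdots\xi_n$, where the $\xi_t$ are independent with law $\mu$ and $w_0=1_G$. The measure has {\it finite first moment} if $\sum_g\mu(g)|g|_G<\infty$.

\section{\large Preliminaries}

\begin{lemma}\label{osin} {\normalfont (\cite[Thms. 1.4, 1.1]{Osin})}
Let $a\in G$ be generalized loxodromic. There is a generating set $\Y$ of $G$ such that $\Gamma(G,\Y)$ is hyperbolic, the action of $G$ on it is acylindrical, and $a$ is loxodromic. A subgroup containing $a$ is either virtually cyclic or contains two independent loxodromic elements.
\end{lemma}

\begin{lemma}\label{MT} {\normalfont (\cite[Thm. 1.4]{MT})}
Let a countable group act by isometries on a separable hyperbolic space. Suppose that the support of $\mu$ generates, as a semigroup, a subgroup with two independent loxodromic elements. Then there is $\varepsilon>0$ such that $\Prob(\tau(w_n)\le\varepsilon n)\to0$. If the support is finite, $\varepsilon$ can be chosen so that the decay is exponential.
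\end{lemma}

\begin{lemma}\label{GS} {\normalfont (\cite[Thm. 1.3]{GS})}
A group given by a classical $C(7)$ presentation, with a possibly infinite set of generators, is virtually cyclic or acylindrically hyperbolic.
\end{lemma}

Now consider a $C'(1/100)$ presentation in which no relator is a proper power. The group it defines is torsion-free \cite[Thm. V.10.1]{LS}. Call a freely reduced word {\it tight} if each of its common subwords with a cyclic shift of a relator $r$, or of $r^{-1}$, has length at most $0.6\|r\|$. By Greendlinger's lemma \cite[Thm. V.4.4]{LS}, a non-empty tight word is non-trivial in the group. Dehn's algorithm turns any word $w$ into a tight word of length at most $\|w\|$, using only relators of length less than $2\|w\|$.

\begin{lemma}\label{bigon}
Suppose tight words $Z$ and $Z'$ represent the same element. Then $\|Z\|\le2\|Z'\|$. Moreover, there is a van Kampen diagram with two sides labelled by $Z$ and $Z'$ in which every face has perimeter at most $3\|Z'\|$, and every edge of the side $Z$ lies on a face or on the side $Z'$.
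\end{lemma}

\underline{Proof.} Take a reduced diagram. Non-empty subwords of $Z$ and $Z'$ are non-trivial, so both sides are simple arcs. Thus the diagram is a chain of common subarcs and of discs, each disc being bounded by one subarc of each side. In such a disc, a face whose only exterior arc lies in one side has more than $40$ interior arcs, by tightness. Hence Strebel's classification of bigons \cite[Thm. 35]{Str} applies: the boundary of every face consists of an arc of the side $Z$, an arc of the side $Z'$ and at most two pieces. The first arc takes at most $0.6$ of the perimeter, so the second takes at least $0.38$ of it. All the claims follow. $\square$

\section{\large Properties of Weakly Undistorted Subgroups}\label{properties}

Let $G,H_1,\dots,H_s,K$ be as in Theorem \ref{main}, and let $a\in K$ be generalized loxodromic. We may assume that $\A$ contains the chosen generating sets of all the $H_j$. Take $\Y$ from Lemma \ref{osin}. Adding finitely many elements to $\Y$ does not affect that lemma, so assume $\A\subset\Y$. Then the metric $\rho$ of $X=\Gamma(G,\Y)$ satisfies $\rho\le d$ on $G$.

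Gromov products $(p|q)_o$, translation lengths and geodesics $[p,q]$ will refer to $X$. For each $u\in G$ we fix one geodesic $[1_G,u]$. Choose $\delta\in\N$ so that triangles in $X$ are $\delta$-thin and $(p|z)_o\ge\min\{(p|q)_o,(q|z)_o\}-\delta$ for all $p,q,z,o\in X$.

The next three lemmas are a form of Sisto's geometric separation argument \cite{Sisto}; related statements appear in \cite{MS} and \cite{DY}. We prove the version that we need.

\begin{lemma}\label{finite}
There is $L\in\N$ with the following property. For any $u,v\in G$ there are only finitely many $g\in G$ such that $[1_G,u]$ contains two points, at distance at least $L$ from each other, which both lie within $4\delta$ of $g[1_G,v]$.
\end{lemma}

\underline{Proof.} Take $L\ge L_{8\delta+2}+1$. Passing to nearest vertices, we assign to each such $g$ vertices $p_1,p_2\in[1_G,u]$ and $q_1,q_2\in[1_G,v]$ with $\rho(p_1,p_2)\ge L-1$ and $\rho(p_i,gq_i)\le4\delta+1$. There are finitely many possible quadruples. If $g$ and $g'$ have the same quadruple, then $g'g^{-1}$ moves $p_1$ and $p_2$ by at most $8\delta+2$. By acylindricity each quadruple occurs finitely many times. $\square$

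\begin{lemma}\label{cross}
Let $\gamma$ be a geodesic in $X$ from $1_G$ to $z$, parametrized by length, and put $\psi(p)=(p|z)_{1_G}$. If $\psi(p)+\delta<t\le\psi(q)$, then $\gamma(t)$ lies within $2\delta$ of any geodesic $[p,q]$.
\end{lemma}

\underline{Proof.} We have $\psi(p)\ge\min\{(p|q)_{1_G},\psi(q)\}-\delta$ and $\psi(q)>\psi(p)+\delta$. Hence $(p|q)_{1_G}\le\psi(p)+\delta<t$. Let $q'\in[1_G,q]$ be at distance $t$ from $1_G$. Since $t\le(q|z)_{1_G}$, thinness of the triangle $1_Gqz$ gives $\rho(\gamma(t),q')\le\delta$. Since $t>(p|q)_{1_G}$, thinness of the triangle $1_Gpq$ gives $\rho(q',[p,q])\le\delta$. $\square$

\vspace{.15cm}
From now on $\kappa=L+5\delta+2$.

\begin{lemma}\label{track}
For every $C>0$ there is $R$ with the following property. Let $z,g\in G$ and $\ell=\rho(1_G,z)\ge4|g|_G+4\kappa$. Let $P=(p_0,p_1,\dots)$ be a path in $\Gamma(G,\A)$ from $1_G$ to $z$, and let $Q$ be a path in $\Gamma(G,\A)$ from $g$ to $zg$, both of length at most $C\ell$. Then there are at least $\ell/(4\kappa)$ indices $i<\|P\|$ such that $p_i$ is within $d$-distance $R$ of a vertex of $Q$.
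\end{lemma}

\underline{Proof.} Define $\gamma$ and $\psi$ as in Lemma \ref{cross}. The function $\psi$ is $1$-Lipschitz for $\rho$, hence also for $d$. On each of $P$ and $Q$ its initial value is at most $|g|_G$ and its final value is at least $\ell-|g|_G$. Call an integer $k$ a {\it level} if $|g|_G<k\kappa$ and $(k+1)\kappa\le\ell-|g|_G$. The number of levels is at least $(\ell-2|g|_G)/\kappa-2\ge\ell/(2\kappa)$.

For a level $k$, let $P_k$ be the subpath of $P$ from its first vertex with $\psi\ge k\kappa$ to its first vertex with $\psi\ge(k+1)\kappa$. At the initial vertex of $P_k$ we have $\psi<k\kappa+1$. The subpaths $P_k$ are non-trivial and do not overlap, so at most $\ell/(8\kappa)$ of them are longer than $D=8C\kappa$. The same applies to the analogous subpaths $Q_k$ of $Q$. Therefore $\|P_k\|,\|Q_k\|\le D$ for at least $\ell/(4\kappa)$ levels.

Fix such a level. Let $P_k$ go from $p$ to $pu$ and $Q_k$ from $q$ to $qv$, so that $|u|_G,|v|_G\le D$. By Lemma \ref{cross}, both $p[1_G,u]$ and $q[1_G,v]$ pass within $2\delta$ of the points $\gamma(k\kappa+\delta+1)$ and $\gamma((k+1)\kappa)$. These points are $L+4\delta+1$ apart. So $[1_G,u]$ has two points at distance at least $L$ from each other which lie within $4\delta$ of $p^{-1}q[1_G,v]$. There are finitely many possibilities for $u$ and $v$, and Lemma \ref{finite} puts $p^{-1}q$ in a finite set depending only on $D$. Let $R$ be the maximal word length of an element of this set. $\square$

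\vspace{.15cm}
Let $\Omega$ be the disjoint union of the sets of left cosets $G/H_j$, $j=1,\dots,s$. The group $G$ acts on $\Omega$ by left multiplication.

\begin{prop}\label{recur}
For every $C>0$ there is $R$ with the following property. Let $(p_0,\dots,p_N)$ be a path in $\Gamma(G,\A)$ from $1_G$ to $x$, where $0<N\le C\tau(x)$. If a positive power of $x$ belongs to $H_1^G\cup\dots\cup H_s^G$, then there is a coset $\omega\in\Omega$ such that $d(p_i,\omega)\le R$ for at least $\tau(x)/(4\kappa)$ indices $i<N$.
\end{prop}

\underline{Proof.} Choose $\lambda\ge1$ so that for every $j$ the inequality $\Delta_{H_j}(r)\le\lambda r$ holds for arbitrarily large $r$. Let $R$ be given by Lemma \ref{track} for the constant $2\lambda C$.

Suppose $x^m\in gH_jg^{-1}$, $m\ge1$. Take a large $r$ with $\Delta_{H_j}(r)\le\lambda r$, and let $M$ be the largest multiple of $m$ with $MN+2|g|_G\le r$. Put $z=x^M$ and $\ell=\rho(1_G,z)$. Then $\ell\ge M\tau(x)\ge MN/C$. If $r$ is large enough, we have $r\le2MN$ and $\ell\ge4|g|_G+4\kappa$.

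Let $P$ be the path from $1_G$ to $z$ through the vertices $x^ep_i$, $0\le e<M$, $0\le i<N$. Its length is $MN\le C\ell$. The element $h=g^{-1}zg$ lies in $H_j$ and $|h|_G\le r$, hence $|h|_{H_j}\le2\lambda MN\le2\lambda C\ell$. Thus $g$ and $gh=zg$ are joined by a path $Q$ of length at most $2\lambda C\ell$ with all vertices in $gH_j$.

By Lemma \ref{track}, $d(x^ep_i,gH_j)\le R$ for at least $M\tau(x)/(4\kappa)$ pairs $(e,i)$. Some value of $e$ occurs in at least $\tau(x)/(4\kappa)$ of these pairs. Set $\omega=x^{-e}gH_j$. $\square$

\section{\large Proof of Theorem \ref{main}}\label{proofmain}

The stabilizer of $gH_j$ in $K$ is $K\cap H_j^g$. So condition (a) says that all orbits of $K$ in $\Omega$ are infinite.

\begin{lemma}\label{visits}
Assume (a), and let the support of $\mu$ generate $K$ as a semigroup. Let $F\subset\Omega$ be finite and $\theta>0$. Then the probability that there exists $\omega\in\Omega$ with
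$$card\{t~:~0\le t<n,~w_t^{-1}\omega\in F\}\ge\theta n$$
decays exponentially in $n$.
\end{lemma}

\underline{Proof.} For a fixed $\omega$ the sequence $w_t^{-1}\omega$ is a Markov chain on $\Omega$. Let $\nu_q$ be the average of its laws at the times $0,\dots,q-1$. We claim that $\nu_q\to0$ pointwise. Indeed, a pointwise limit $\nu$ of a subsequence has total mass at most $1$ and, by dominated convergence, satisfies
$$\nu(\eta)=\sum_g\mu(g)\,\nu(g\eta)\qquad\mbox{for all }\eta\in\Omega.$$
If $\nu\ne0$, it attains its maximum on a finite non-empty set. This set is mapped into itself by every element of the support of $\mu$, hence by $K$. That contradicts (a).

Thus there is $q\in\N$ such that the chain started at any point of $F$ has at most $\theta q/4$ expected visits to $F$ during the times $0,\dots,q-1$. By the Markov property at the first visit to $F$, the same bound holds for every starting point.

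For $n\ge q$, cover the times $0,\dots,n-1$ by at most $2n/q$ consecutive blocks of length $q$. The number of visits in a block lies in $[0,q]$, and its expectation given the past is at most $\theta q/4$. These conditional expectations add up to at most $\theta n/2$. By the Azuma--Hoeffding inequality, for each fixed starting point the probability of at least $\theta n$ visits before time $n$ is at most $\exp(-\theta^2n/(16q))$.

Finally, suppose that some $\omega$ gives at least $\theta n$ visits, and let $t_0<n$ be the time of the first one. Then the chain started at $w_{t_0}^{-1}\omega\in F$ and driven by $\xi_{t_0+1},\xi_{t_0+2},\dots$ makes at least $\theta n$ visits before time $n$. Summing over $t_0$ and over the points of $F$, we bound the probability in question by $n\cdot card(F)\exp(-\theta^2n/(16q))$. $\square$

\vspace{.15cm}
\underline{Proof of Theorem \ref{main}.} Clearly (c) implies (b). Also (b) implies (a), because a subgroup of finite index in $K$ contains a positive power of every element of $K$.

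Assume (a). If $K$ is virtually cyclic, every positive power of $a$ generates a subgroup of finite index in $K$, so (c) holds with $x=a$. Let $K$ be not virtually cyclic. Since $K$ is countable, it carries a measure of full support with finite first moment. So it is enough to prove the statement about random walks.

By Lemmas \ref{osin} and \ref{MT} there is $\varepsilon>0$ such that
\begin{equation}\label{e1}
\tau(w_n)>\varepsilon n
\end{equation}
with probability tending to $1$. By the law of large numbers there are constants $E,B\ge1$ such that, also with probability tending to $1$,
\begin{equation}\label{e2}
\sum_{t\le n}|\xi_t|_G\le En\qquad\mbox{and}\qquad\sum_{t\le n,~|\xi_t|_G>B}|\xi_t|_G\le\frac{\varepsilon n}{8\kappa}.
\end{equation}
If $\mu$ has finite support, (\ref{e1}) fails with exponentially small probability, and we choose $E$ and $B$ so that (\ref{e2}) always holds. Let $R$ be given by Proposition \ref{recur} for $C=E/\varepsilon$. The set $F=\{\omega\in\Omega:d(1_G,\omega)\le R+B\}$ is finite.

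Suppose that (\ref{e1}) and (\ref{e2}) hold and that a positive power of $w_n$ lies in some $H_j^G$. Join consecutive points of $w_0,\dots,w_n$ by geodesics in $\Gamma(G,\A)$ and apply Proposition \ref{recur} to the resulting path. We get a coset $\omega$ and at least $\varepsilon n/(4\kappa)$ edges of the path whose initial vertices are within $R$ of $\omega$. By (\ref{e2}), at least $\varepsilon n/(8\kappa)$ of these edges belong to steps of length at most $B$. Consequently $d(w_t,\omega)\le R+B$, that is, $w_t^{-1}\omega\in F$, for at least $\varepsilon n/(8\kappa B)$ values of $t<n$. By Lemma \ref{visits} this event has exponentially small probability.

Outside the exceptional events, $w_n$ is loxodromic on $X$ and has no positive power in any $H_j^G$. Thus it is an element as in (c). $\square$

\section{\large Known Results and Examples}\label{known}

{\bf Result 1:} (\cite[Thm. 5.1 and the remarks after it]{AH}) If $H$ is a stable subgroup of infinite index in a finitely generated acylindrically hyperbolic group, then some loxodromic element has no non-trivial power in $H^G$. Abbott and Hull note that this element can be chosen in any subgroup $K$ that satisfies (a) and contains a loxodromic WPD element. They also note that their proof works for Morse subgroups of finite height and width.

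\vspace{.15cm}
Such subgroups are undistorted, so Theorem \ref{main} applies to them. It also applies to subgroups of infinite height, for which the approach of \cite{Min} and \cite{AH} is not available.

\vspace{.15cm}
{\bf \underline{Example 1.}} Let $G=(F_2\times\langle z\rangle)*\Z$ and $H=F_2*\Z$. Then $H$ is a retract of $G$, and hence is undistorted. The cosets $z^nH$ are distinct and all the conjugates $H^{z^n}$ contain $F_2$. So $H$ has infinite height.

\vspace{.15cm}
In the mapping class group of a closed surface of genus at least two, the generalized loxodromic elements are the pseudo-Anosov ones. Theorem \ref{main} gives the following.

\begin{cor}
Let $H_1,\dots,H_s$ be undistorted subgroups of this mapping class group, and let $K$ be a subgroup containing a pseudo-Anosov element. Then either a finite index subgroup of $K$ is conjugate into some $H_j$, or $K$ contains a pseudo-Anosov element with no positive power conjugate into any $H_j$.
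\end{cor}

{\bf Result 2:} (\cite[Thm. 1.1, Prop. 1.3]{HW}) Let a non-elementary group act properly on a geodesic space with a contracting element, and let $H_1,\dots,H_s$ be subgroups of infinite index with weakly quasiconvex orbits. Huangfu and Wan construct an action on a quasi-tree in which all the $H_j$ are elliptic, and deduce that the relative second bounded cohomology is infinite-dimensional.

\vspace{.15cm}
This concerns the case $K=G$. Theorem \ref{main} needs no proper action with a contracting element, but makes no claim about bounded cohomology.

\vspace{.15cm}
{\bf Result 3:} (\cite{BB}) Bogopolski and Bux prove that, in a finitely generated relatively hyperbolic group, a non-parabolic subgroup that is elementwise conjugate into a relatively quasiconvex subgroup is virtually conjugate into it.

\vspace{.15cm}
Relatively quasiconvex subgroups can be distorted, so this result is not a special case of Theorem \ref{main}. By Theorem \ref{sharp}, no superlinear bound on distortion alone could cover them in the general setting.

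\section{\large Proof of Theorem \ref{sharp}}\label{proofsharp}

We build a small cancellation presentation on an infinite alphabet. The conjugation of a given word into $H$ is split into many relations, each involving only one letter of that word. This keeps the pieces short, whatever the word is.

We use long words of the kind introduced by Rips \cite{Rips}. Put $M=10^4$, and for a positive multiple $k$ of $M$ let
$$V_k(x,y)=xy^{k+1}xy^{k+2}\cdots xy^{k+M}.$$
Each time a {\it long word} $V_k(x,y)$ or $V_k(u,v)$ is chosen below, $k$ is taken larger than all the values used before. Note that $\|V_k\|\ge Mk\ge10^8$.

Let $Y_0=\{x,y,u,v\}$, $G_0=F(Y_0)$ and $N_0=1$. Letters of $Y_0^{\pm1}$ have {\it type} $0$. Enumerate all words over $Y_0$ as $e_1,e_2,\dots$. Suppose that a finite presentation of a group $G_{i-1}$ on an alphabet $Y_{i-1}$ has been defined, together with a number $N_{i-1}$. Make the following choices, in this order.

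1) If $e_i=1$ in $G_{i-1}$, replace $e_i$ by $x$. (This letter is non-trivial in $G_{i-1}$, by Lemma \ref{pieces} below and Greendlinger's lemma.) Let $g_i=s_{i,0}\cdots s_{i,\ell_i-1}$ be a shortest word over $Y_{i-1}$ representing a conjugate of $e_i$ in $G_{i-1}$. It is non-empty and cyclically reduced.

2) For $j\in\Z/\ell_i\Z$ choose long words $B_{i,j}$ in $x,y$ of length greater than $\max\{3N_{i-1},100\ell_i\}$. Let $c_i$ be the largest of their lengths.

3) Choose $N_i>N_{i-1}$ such that $f(n)\ge2c_in$ for all $n\ge N_i$.

4) Choose a long word $W_i$ in $u,v$ of length greater than $3N_i$.

The group $G_i$ is obtained by adding new generators $t_{i,j}$, $j\in\Z/\ell_i\Z$, and the relators
$$t_{i,j}\,s_{i,j}\,t_{i,j+1}^{-1}\,B_{i,j}^{-1}\quad(\mbox{\it ladder relators}),\qquad t_{i,0}W_i^{-1}\quad(\mbox{\it the anchor relator}).$$
The new letters, their inverses and the new relators have {\it type} $i$. Let $G$ be given by the union of all these presentations, and let $H=\langle x,y\rangle\le G$.

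By induction $G$ is generated by $Y_0$. The ladder relators of type $i$ give
\begin{equation}\label{conj}
t_{i,0}\,g_i\,t_{i,0}^{-1}=h_i,\qquad\mbox{where }h_i=B_{i,0}\cdots B_{i,\ell_i-1}.
\end{equation}
Hence $H^G=G$.

Every relator has the form $\sigma V^{-1}$, where $V$ is a long word and the {\it head} $\sigma$ has one or three letters. By a {\it position} we mean a relator or its inverse, viewed as a cyclic word, together with a starting letter.

\begin{lemma}\label{pieces}
The words read from two different positions have a common prefix of length less than $1/100$ of the length of each of them. In particular, all our presentations satisfy $C'(1/100)$, and no relator is a proper power.
\end{lemma}

\underline{Proof.} A subword $xy^px$ or $uv^pu$ determines the long word containing it and its place there. So a word that occurs in $V_k$, and also at another place in the long words, has length at most $2(k+M)+1\le\|V_k\|/2000$. Long words are positive, so they have no common letters with their inverses.

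Delete from a common prefix the letters that belong to either of the two heads. There are at most six such letters, and at most three intervals remain. Each interval occurs at two different places in the long words or their inverses. So the prefix has length at most $6+3\|r\|/2000<\|r\|/100$ for each of the two relators $r$. $\square$

\begin{lemma}\label{periodic}
Let $Q$ be a common subword of a power of $g_i$ and a cyclic shift of $r^{\pm1}$, where $r$ is a relator. Then $\|Q\|\le0.51\|r\|$. If the type of $r$ is at least $i$, then $\|Q\|\le0.02\|r\|$.
\end{lemma}

\underline{Proof.} If $\|Q\|>\ell_i$, the prefix of $Q$ of length $\|Q\|-\ell_i$ is read from two different positions. Hence in all cases $\|Q\|\le\min\{\|Q\|,\ell_i\}+\|r\|/100$. If $r$ has type at least $i$, then $\ell_i\le\|r\|/100$. Otherwise $r$ is a relator of $G_{i-1}$. The cyclic shifts of $g_i$ are geodesic in that group, so $\min\{\|Q\|,\ell_i\}\le\|r\|/2$. $\square$

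\vspace{.15cm}
Consider the cycle graph with vertex set $\Z/\ell_i\Z$ whose edge from $j$ to $j+1$ is labelled by $s_{i,j}$. To a non-trivial reduced path in it, from $j$ to $j'$ with label $U$, we associate the {\it ladder word} $t_{i,j}Ut_{i,j'}^{-1}$ of type $i$. Since $g_i$ is cyclically reduced, the ladder word determines the path. Its {\it value} is the element of $F(x,y)$ read along the same path when each edge label $s_{i,j}$ is replaced by $B_{i,j}$. A ladder word is equal to its value modulo the ladder relators of type $i$.

An {\it admissible word} is a word with a fixed decomposition into ladder words and single letters $x^{\pm1},y^{\pm1}$. These single letters are called {\it free}. The first and the last letters of a ladder word are {\it end} letters, and its other letters are {\it inner}. The inner letters have smaller type than the end letters of the same ladder word. The value of an admissible word is the product, in $F(x,y)$, of its free letters and of the values of its ladder words.

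\begin{lemma}\label{tight}
Fix the presentation of $G$ or of some $G_m$, and allow only ladder words of the types that occur in it. For $z\in F(x,y)$, let $z^*$ be a shortest admissible word with value $z$. Then $z^*$ is tight.
\end{lemma}

\underline{Proof.} A cancellation in $z^*$ could occur only between two free letters or between two adjacent ladder words. In the latter case the two paths can be concatenated and reduced. This gives a shorter ladder word, or the empty word, with the same value. So $z^*$ is freely reduced by minimality.

Let $Q$ be a common subword of $z^*$ and a cyclic shift of $r^{\pm1}$, where $r=\sigma V^{-1}$. After inverting $z^*$ if necessary, we may assume that $QQ'$ is a cyclic shift of $r$ for some word $Q'$.

First suppose that $Q$ is a subword of $V^{-1}$. Then it contains no end letters. So it consists either of inner letters of one ladder word or of free letters. In the first case $\|Q\|\le0.51\|r\|$ by Lemma \ref{periodic}. In the second case $r$ is a ladder relator, and replacing $Q$ by $(Q')^{-1}$ gives an admissible word with the same value. Thus $\|Q\|\le\|r\|/2$.

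It follows that $\|Q\|\le0.51\|r\|+3\le0.6\|r\|$, unless $Q=Z_1\sigma Z_2$ with non-empty subwords $Z_1,Z_2$ of $V^{-1}$. Assume that $Q$ has this form. If $\sigma$ contains no end letter of $z^*$, then $Q$ contains no end letter and does contain a letter of positive type. So $Q$ consists of inner letters of one ladder word, and Lemma \ref{periodic} applies. From now on let $\sigma$ contain an end letter.

One of the two neighbors of an end letter is a free letter or another end letter. This rules out the anchor relator, where both neighbors of $\sigma$ belong to $\{u,v\}^{\pm1}$. So $\sigma=t_{i,j}s_{i,j}t_{i,j+1}^{-1}$. The middle letter is not an end letter, because both of its neighbors have larger type. There are two cases.

If the middle letter is inner, all of $\sigma$ lies in one ladder word. This ladder word has type $i$, since $\sigma$ contains one of its end letters. Then both letters of type $i$ in $\sigma$ are end letters, and $\sigma$ is the entire ladder word. Hence $Z_1$ and $Z_2$ consist of free letters. Replacing $Q$ by $(Q')^{-1}$ preserves the value, and so $\|Q\|\le\|r\|/2$.

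If the middle letter is free, its neighbors are end letters of two ladder words of type $i$, and $Z_1,Z_2$ consist of inner letters of these words. Lemma \ref{periodic} gives $\|Q\|\le0.04\|r\|+3\le0.6\|r\|$. $\square$

\vspace{.15cm}
\underline{Proof of Theorem \ref{sharp}.} If $z\ne1$ in $F(x,y)$, then $z^*$ is non-empty and tight, and so is non-trivial. Therefore $x$ and $y$ freely generate a free subgroup in $G$ and in each $G_m$. By Lemma \ref{pieces} all these groups are torsion-free. By Lemma \ref{GS}, $G$ is acylindrically hyperbolic.

Let $L_i$ be the group given by the presentation of $G_i$ without the anchor relator of type $i$. Eliminating the $t_{i,j}$ with $j\ne0$ shows that $L_i$ is obtained from $G_{i-1}$ by adding $t_{i,0}$ and the single relation (\ref{conj}). Both $g_i$ and $h_i$ have infinite order in $G_{i-1}$. So $L_i$ is an HNN extension of $G_{i-1}$, and $G_{i-1}$ embeds in it.

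Let $z$ be a reduced word in $x,y$ which is equal in $G$ to a word $w$ over $Y_0$ of length at most $n$. Choose $i\ge1$ with $N_{i-1}\le n<N_i$. We claim that
\begin{equation}\label{descend}
z=w\quad\mbox{in }G_{i-1}.
\end{equation}
By 2) and 4), every relator of $G$ of length at most $3n$ is a relator of $L_i$. Dehn's algorithm in $G$ turns $w$ into a tight word $Z'$ with $\|Z'\|\le n$. This word involves only letters of type at most $i$, and $Z'=w$ in $L_i$. Apply Lemma \ref{bigon} to $Z=z^*$ and $Z'$. All the faces of the diagram correspond to relators of $L_i$. Hence $z^*$ involves only letters of type at most $i$, and $z^*=Z'$ in $L_i$. The ladder words in $z^*$ then have type at most $i$, so $z=z^*$ in $L_i$. Thus $z=w$ in $L_i$, which proves (\ref{descend}).

If $i=1$, then (\ref{descend}) is an equality in a free group, and $\|z\|\le n\le f(n)$. If $i\ge2$, form $z^*$ and $Z'$ anew, using the presentation of $G_{i-1}$. By (\ref{descend}) and Lemmas \ref{tight} and \ref{bigon}, $\|z^*\|\le2n$. Each letter of $z^*$ contributes at most $c_{i-1}$ letters to its value. Since $n\ge N_{i-1}$, we obtain
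$$\|z\|\le2c_{i-1}n\le f(n).$$
This proves that $\Delta_H(n)\le f(n)$.

Finally, (\ref{descend}) with $n=1$ shows that $u\notin H$. A finite group is not the union of the conjugates of a proper subgroup. As $H^G=G$ and $H\ne G$, the index of $H$ must be infinite. $\square$

\section{\large Proof of Theorem \ref{morse}}\label{proofmorse}

Let $K=F(a,b)$, $H_1=F(x,y)$, $U=F(u,v)$ and $A=K*H_1$. Let $\phi:K\to H_1$ send $a,b$ to $x,y$. Enumerate as $g_1,g_2,\dots$ all cyclically reduced words in $a,b$ that contain $b^{\pm1}$. Choose integers $n_i\ge\|g_i\|^2$ with $n_{i+1}\ge2n_i$, put $W_i=u^{n_i}vu^{n_i}$, and define
$$G=\langle a,b,x,y,u,v~|~W_ig_iW_i^{-1}=\phi(g_i),~i\in\N\rangle.$$

In a reduced product $W_{i_1}^{\pm1}\cdots W_{i_k}^{\pm1}$, the power of $u$ that follows the $j$-th letter $v^{\pm1}$ has exponent at least $n_{i_j}/2$ in absolute value. So the $W_i$ freely generate a subgroup $T\le U$, and
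\begin{equation}\label{four}
\|W_{i_1}\|+\dots+\|W_{i_k}\|\le4\,|W_{i_1}^{\pm1}\cdots W_{i_k}^{\pm1}|_U.
\end{equation}
Therefore $G=G'*_TU$, where $G'=\langle A,t_i~|~t_ig_it_i^{-1}=\phi(g_i),~i\in\N\rangle$ is a multiple HNN extension of $A$, and $t_i$ is identified with $W_i$. Note that $A\cap T=\{1\}$.

Killing $A$ defines a retraction of $G$ onto $U$. Killing $U$ and identifying $K$ with $H_1$ by means of $\phi$ defines retractions onto $K$ and onto $H_1$. None of these maps increases word length. In particular, $H_1$ and $H_2=\langle a\rangle$ are undistorted. Every element of $K$ is conjugate to a power of $a$ or to some $g_i$. Hence $K\subset H_1^G\cup H_2^G$.

\begin{lemma}
The subgroups $K,H_1,H_2$ satisfy condition (a).
\end{lemma}

\underline{Proof.} The groups $K\cap H_2^g$ are cyclic, so they have infinite index in $K$. It remains to exclude $a^n\in H_1^g$ with $n>0$. The retraction onto $K$ kills $T$, so $a^n$ fixes no edge of the Bass--Serre tree of $G'*_TU$. It fixes the vertices $G'$ and $gG'$, and so $g\in G'$. Next, $a^n$ is not conjugate in $A$ into any $\langle g_i\rangle$ or $\langle\phi(g_i)\rangle$. The same argument in the Bass--Serre tree of $G'$ gives $g\in A$. But $a^n$ is not conjugate into $H_1$ in $K*H_1$. $\square$

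\begin{lemma}\label{estimate}
Let $p$ be a path from $1_G$ to $a^m$ in the Cayley graph of $G$, and let $R\ge1$. Let $\nu$ be the number of vertices of $p$, counted with multiplicity, at distance less than $R$ from $\langle a\rangle$. Then
$$|m|\le6\|p\|/\sqrt R+2R\nu.$$
\end{lemma}

\underline{Proof.} Cut $p$ at its vertices that lie in $G'$. Each resulting subpath $q$ either is an edge labelled by a generator of $A$ or has a label representing an element of $T$. Indeed, a walk in the Bass--Serre tree that leaves the vertex $G'$ first returns to it along the same edge. In the second case, replace $q$ by the path labelled by the corresponding reduced product of the words $W_i^{\pm1}$. By (\ref{four}) and the retraction onto $U$, this multiplies the length by at most $4$. We get a path $p'$ with $\|p'\|\le4\|p\|$. Its label can be read as a word in $a,b,x,y$ and the $t_i$.

Cut $p'$ at those prefixes of the latter word that represent elements of $A$, and call the resulting subpaths {\it segments}. Arguing in the Bass--Serre tree of $G'$, we see that a segment $e$ is of one of two kinds. Either it is a single edge labelled by a generator of $A$, or for some $i$ it begins with $t_i^{\pm1}$ and represents a power of $g_i$ or of $\phi(g_i)$.

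Every segment contains one of the points at which $p$ was cut. Otherwise its label would be a non-empty reduced word in the $t_i$ representing an element of $A\cap T$.

Join the endpoints of each segment $e$ by a geodesic $\bar e$ in the Cayley tree of $A$. The retraction onto $K$ shows that $\|\bar e\|\le\|e\|$. The paths $\bar e$ together cover the geodesic from $1_G$ to $a^m$. Each $\bar e$ has at most $\sqrt{\|e\|}$ edges on the line $\langle a\rangle$. For a single edge this is obvious. For a segment of the second kind the number of such edges is at most $\|g_i\|\le\sqrt{n_i}\le\sqrt{\|e\|}$, because $g_i$ contains $b^{\pm1}$.

Thus the segments with $\|e\|\ge R/2$ cover at most $\|p'\|\sqrt{2/R}\le6\|p\|/\sqrt R$ edges of the line. Now suppose that $\|e\|<R/2$ and that $\bar e$ meets the line. Then all of $e$ lies within $2\|e\|<R$ of $\langle a\rangle$, so $e$ contains one of the $\nu$ vertices of $p$ counted in the statement. Each of these vertices belongs to at most two segments. Hence there are at most $2\nu$ such segments, and each covers at most $R$ edges. $\square$

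\vspace{.15cm}
\underline{Proof of Theorem \ref{morse}.} We show that $a$ is Morse. Let $\gamma$ be a $(\lambda,c)$-quasigeodesic with endpoints in $\langle a\rangle$. Choose $R\in\N$ with $6/\sqrt R\le\lambda/2$. Let $\gamma_0$ be a maximal subpath of $\gamma$ all of whose vertices are at distance at least $R$ from $\langle a\rangle$. Join its endpoints to $\langle a\rangle$ by geodesics of length $R$. After a translation by a power of $a$ we obtain a path as in Lemma \ref{estimate}, of length $\|\gamma_0\|+2R$ and with $\nu\le2R$. Hence
$$\lambda\|\gamma_0\|-c\le2R+|m|\le2R+\frac\lambda2\bigl(\|\gamma_0\|+2R\bigr)+4R^2.$$
This bounds $\|\gamma_0\|$ in terms of $\lambda$ and $c$. So $\gamma$ stays in a neighborhood of $\langle a\rangle$ whose radius depends only on $\lambda$ and $c$.

To make the ambient group acylindrically hyperbolic, replace $G$ by $G*\Z$. The retraction onto $G$ shows that $H_1$ and $H_2$ remain undistorted and that (a) still holds. A $(\lambda,c)$-quasigeodesic with endpoints in $G$ leaves $G$ only along closed subpaths, of length at most $c/\lambda$. Deleting them leaves a $(\lambda,c)$-quasigeodesic in $G$. Therefore $a$ is still Morse, and the theorem is proved. $\square$

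\end{document}
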